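\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
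\newcommand{\bfm}{\mathbf m}
\newcommand{\bfw}{\mathbf w}
\newcommand{\ppp}{\bP^{n_1}\times\cdots\times\bP^{n_k}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Trace tests for a single multiprojective witness set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiprojective variety is described numerically by one witness set for each type of linear slice. The known trace tests for such varieties merge several of these sets. We show that a witness set whose type is interior to the dimension polytope can be verified by itself, through one scalar equation in second derivatives. For boundary types, we determine when this test remains valid and prove that, in general, no test of bounded order exists. Two substitutes cover every type: a Hankel test of optimal order on the one witness set, and a residue test on neighboring witness sets. As an application, we obtain a second-order completeness test for general sparse systems with arbitrary supports.
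\end{abstract}
\maketitle

\section{Introduction}

Numerical algebraic geometry represents a variety by a witness set, the finitely many points in which it meets a general linear space. These points are often collected by monodromy, which gives no sign of when the work is finished. The trace test of Sommese, Verschelde, and Wampler \cite{SVW} supplies one: as the linear space is translated, the sum of a set of witness points moves linearly exactly when the set is complete. This condition can also be evaluated by derivatives, with no path tracking \cite{BHL}.

A multiprojective variety has one witness set for each type of slice. Hauenstein and Rodriguez \cite{HR} introduced these sets and proved a trace test for them. It cuts with a slice of type $\bff$ and with $c'\ge1$ general multilinear forms, so it involves all the types $\bff+\bfg$ with $|\bfg|=c'$. Leykin, Rodriguez, and Sottile \cite{LRS} reduced the case of two factors to a curve and called for methods that use as few witness sets as possible. The reduction was extended to any number of factors in \cite{HLRS}. Unless the variety is a product, these tests still merge witness sets of different types by a homotopy. Applications, however, often ask for just one type. The solutions of a sparse polynomial system are an example, and for them there are tests under conditions on the supports \cite{BB,BBBY}.

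The paper is organized as follows. Section~\ref{sec:types} defines interior types, and Section~\ref{sec:moving} collects tools for moving slices. Section~\ref{sec:one} gives our first main result, Theorem~\ref{thm:interior}: a witness set of interior type is verified by itself, using one equation of order two. Section~\ref{sec:boundary} gives our second main result, a treatment of all the other types. Theorem~\ref{thm:exact} says exactly when the second-order test remains valid. Theorem~\ref{thm:hankel} verifies any single witness set using derivatives of order $2B+1$, where $B$ bounds sums of neighboring multidegrees. Theorem~\ref{thm:residue} verifies neighboring witness sets from their tangent lines alone. Section~\ref{sec:lower} gives our third main result, the matching lower bounds. In particular, consider varieties in $\ppp$, $k\ge2$, whose multidegrees are all positive. For these, Corollary~\ref{cor:class} states:
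\begin{quote}
\emph{The witness set of type $\bfe$ can be verified by itself with a bounded number of derivatives if and only if $0<e_i<n_i$ for all $i$. In that case two derivatives suffice.}
\end{quote}
Examples, including sparse systems, are in Section~\ref{sec:examples}.

\subsection{Slice types and tight sets}\label{sec:types}

Let $\cV\subset\ppp$ be a reduced complex variety of pure dimension $c\ge1$, and write $[k]=\{1,\dots,k\}$. For $I\subset[k]$, let $\pi_I(x)=x_I$ be the projection to the factors in $I$, and put $\bfe(I)=\sum_{i\in I}e_i$. The $i$th unit vector is $\delta_i$. For each $i$, fix linear forms
$$\ell_{i,1},\dots,\ell_{i,n_i},\ G_i,\ H_i$$
on $\bP^{n_i}$. The tuple $\Lambda$ of all these forms is always \emph{general}: it lies outside a proper subvariety that depends on $\cV$.

\begin{defn}
For $\mathbf 0\le\bfe\le(n_1,\dots,n_k)$, the \emph{slice} $\cL^\bfe$ is defined by $\ell_{i,a}=0$ for all $i$ and all $a\le e_i$. If $|\bfe|=c$, we call $\bfe$ a \emph{type} and $\bfw^\bfe=\bfw^\bfe(\cV)=\cV\cap\cL^\bfe$ its \emph{witness point set}. The \emph{multidegree} is $d_\bfe=|\bfw^\bfe|$, with $d_\bfe=0$ if some $e_i>n_i$. We put $\Dim\cV=\{\bfe:d_\bfe>0\}$.

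A subset $\bfm\subset\bfw^\bfe$ is \emph{complete} if $\bfm=\bfw^\bfe(\cZ)$ for a union $\cZ$, possibly empty, of irreducible components of $\cV$. A collection of subsets of several types is \emph{complete} if one $\cZ$ serves for all of them.
\end{defn}

The \emph{rank function} of an irreducible variety $\cZ$ is $r(I)=\dim\pi_I(\cZ)$. It is submodular, and \cite[Thm.~A]{CCLMZ} states that, for $|\bfe|=\dim\cZ$,
\begin{equation}\label{eq:positive}
\bfe\in\Dim\cZ\iff\bfe(I)\le r(I)\text{ for all }I\subset[k].
\end{equation}
These inequalities define the \emph{dimension polytope}.

\begin{remark}
Let $\cV^\circ$ be the dense open set of smooth points of $\cV$ at which each $d\pi_I$ has the generic rank for that component. Witness points lie in $\cV^\circ$, so the rank function of the component through a witness point can be read from the tangent space, as in \cite{HLRS}. We may sort the witness points by rank function and test each group separately. Thus we lose nothing by assuming, \emph{from now on, that all components of $\cV$ have the same rank function~$r$.}
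\end{remark}

\begin{defn}
A set $I\subset[k]$ is \emph{tight} for $\bfe\in\Dim\cV$ if $\bfe(I)=r(I)$. The type $\bfe$ is \emph{interior} if $\emptyset$ and $[k]$ are its only tight sets. Otherwise it is a \emph{boundary} type.
\end{defn}

By submodularity and \eqref{eq:positive}, unions and intersections of tight sets are tight.

\begin{example}\label{ex:cremona}
Let $\cV\subset\bP^2\times\bP^2$ be the closure of the graph of $(x_1,x_2)\mapsto(1/x_1,1/x_2)$. Its multidegrees are $d_{(2,0)}=1$, $d_{(1,1)}=2$, and $d_{(0,2)}=1$. Both projections are onto, so $(1,1)$ is interior, while $\{1\}$ is tight for $(2,0)$.
\end{example}

\section{Moving the Slices}\label{sec:moving}

\subsection{Continuation}

Over a dense Zariski open set $U$ of tuples $\Lambda$, the witness points form a finite unramified cover. Tracking $\bfm$ along a path in $U$ produces a \emph{continuation} of $\bfm$. Each test below is an equation $\Theta(\Lambda,\bfm)=0$, where $\bfm$ is a subset or a collection of subsets. After shrinking $U$, the function $\Theta$ is regular on the finite cover of $U$ formed by the pairs $(\Lambda,\bfm)$.

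\begin{lemma}\label{lem:persist}
For general $\Lambda$, if $\Theta(\Lambda,\bfm)=0$, then $\Theta$ vanishes at every continuation of $\bfm$.
\end{lemma}
\begin{proof}
The cover is smooth, so its connected components are irreducible. On each of them, $\Theta$ either is zero or vanishes on a subvariety of smaller dimension. A general $\Lambda$ avoids the images of these subvarieties.
\end{proof}

The next lemma lets us recognize a subset from a single sum.

\begin{lemma}\label{lem:indep}
Let $A\subset[k]$, and let $W\subset\ppp$ be a finite set on which $\pi_A$ is injective. For $p\in W$, let $\theta_p$ be a nonzero rational function of linear forms $\lambda_a$ on $\bP^{n_a}$, $a\in A$. Suppose that $\theta_p$ is homogeneous of degree $-1$ in each $\lambda_a$, and that its denominator is a product of powers of the $\lambda_a(p_a)$. Then the $\theta_p$ are linearly independent. In particular, for general $\lambda_a$, distinct subsets of $W$ have distinct sums $\sum\theta_p$.
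\end{lemma}
\begin{proof}
Given a linear relation, fix $a\in A$ and group its terms by the point $p_a$. As a function of $\lambda_a$, the sum of one group can have a pole only along $\lambda_a(p_a)=0$, where the other groups are regular. So this sum is a polynomial in $\lambda_a$. It is homogeneous of degree $-1$, hence zero. After doing this for every $a\in A$, each group is a single term.
\end{proof}

\subsection{General slices}\label{sec:general}

We use freely that a general slice is transverse to $\cV$ and meets any prescribed subvariety in the expected dimension or not at all. Two consequences will be needed.

First, let $I$ be tight for $\bfe$. The equations of $\cL^\bfe$ in the factors $I$ cut $\pi_I(\cV)$ in finitely many points $y$, which avoid any prescribed subvariety of smaller dimension. Every irreducible component $\cF$ of the fiber $\cF_y=\cV\cap\pi_I^{-1}(y)$ meets $\cV^\circ$, where its tangent space is $\ker d\pi_I$. Viewed in the remaining factors, $\cF$ therefore has rank function
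\begin{equation}\label{eq:fiber}
r_\cF(K)=r(I\cup K)-r(I),\qquad K\subset[k]\setminus I.
\end{equation}
The remaining equations of $\cL^\bfe$ are general for $\cF$. By \eqref{eq:positive}, $\cF$ contains a point of $\bfw^\bfe$. Each witness point is a smooth point of its fiber, so it lies on only one such $\cF$.

Second, let $\bff\ge\mathbf 0$ and $\bff+\delta_j\in\Dim\cV$. Then $\cV\cap\cL^\bff$ is a reduced curve, and $x_j$ is nonconstant on each of its components. Indeed, for each component $\cZ$ of $\cV$, the pairs $(x,\cL^\bff)$ with $x\in\cZ\cap\cL^\bff$ form an irreducible variety. On a nonempty open subset of it, $dx_j$ is nonzero on the tangent line of the curve.

\begin{lemma}\label{lem:separate}
If $p,q\in\bfw^\bfe$, then $\{i:p_i=q_i\}$ is tight for $\bfe$.
\end{lemma}
\begin{proof}
The pairs $(p,q)\in\cV^\circ\times\cV^\circ$ that agree in exactly the factors $I$ form a variety of dimension at most $2c-r(I)$. Containing such a pair imposes one condition on each form in a factor of $I$, and two on each other form. This makes $2c-\bfe(I)$ independent linear conditions on $\cL^\bfe$. If $\bfe(I)<r(I)$, a general slice therefore contains no such pair.
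\end{proof}

The following is an iteration of Bertini's theorem; compare \cite{LRS,HLRS}, and \cite{Kho} for tori.

\begin{lemma}\label{lem:bertini}
Let $\cZ$ be irreducible with rank function $r$. If $\bfg(K)<r(K)$ for all nonempty $K\subset[k]$, then $\cZ\cap\cL^\bfg$ is irreducible of dimension $\dim\cZ-|\bfg|$.
\end{lemma}
\begin{proof}
We induct on $|\bfg|$. If $g_i\ge1$, then $\dim\pi_i(\cZ)\ge2$. By Bertini's theorem \cite[Thm.~6.3]{Jou}, the section $\cZ'$ of $\cZ$ by a general hyperplane of $\bP^{n_i}$ is irreducible. At a general point of $\cZ'$, let $N_K$ be the image of $d\pi_K^*$ in the cotangent space of $\cZ$. The conormal vector of $\cZ'$ is a general element of $N_{\{i\}}$. So the rank of $d\pi_K$ drops by one on $\cZ'$ if $N_{\{i\}}\subset N_K$, and does not drop otherwise. Thus $\cZ'$ has rank function $\min\{r(K),\,r(K\cup\{i\})-1\}$, and $\bfg-\delta_i$ satisfies the hypothesis for $\cZ'$.
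\end{proof}

\subsection{Traces along a curve}

Fix $\bfe\in\Dim\cV$ and an index $i$ with $e_i\ge1$. Dropping the form $\ell_{i,e_i}$ gives the curve $\cC_i=\cV\cap\cL^{\bfe-\delta_i}$. The function $u=\ell_{i,e_i}/H_i$ on $\cC_i$ has simple zeros at $\bfw^\bfe$ and no other zeros. For $p\in\bfw^\bfe$, let $p(t)$ be the local path on $\cC_i$ with $p(0)=p$ and $u(p(t))=t$.

\begin{defn}
For $A\subset[k]$ and $\bfm\subset\bfw^\bfe$, the \emph{trace in direction $i$} is
$$\tau_{i,A}(t)=\sum_{p\in\bfm}\rho_A(p(t)),\qquad\text{where}\quad\rho_A=\prod_{a\in A}\frac{G_a}{H_a}.$$
We say that $\bfm$ is \emph{closed in direction $i$} if it consists of all points of $\bfw^\bfe$ on some union of components of $\cC_i$.
\end{defn}

The function $\rho_{[k]}$ is the general Segre coordinate of \cite{HR}. We will use only some of its factors. Note that replacing $\ell_{i,e_i}$ by $\ell_{i,e_i}-t_0H_i$ continues $p$ to $p(t_0)$ and translates the argument of the trace by $t_0$.

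\begin{prop}\label{prop:trace}
Write $\tau=\tau_{i,A}$.
\begin{enumerate}
\item If $\bfm$ is closed in direction $i$, then $\tau$ is a rational function of degree at most $\sum_{a\in A}d_{\bfe-\delta_i+\delta_a}$. If, in addition, $A=T\cup\{i\}$ for a tight set $T\not\ni i$, then $\tau$ is affine linear.
\item Suppose that $\pi_A$ is injective on $\bfw^\bfe$. If $\tau$ is rational, or if $\tau''(0)=0$, then $\bfm$ is closed in direction $i$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) On the normalization of the relevant components of $\cC_i$, the function $u$ is a finite map to $\bP^1$, and $\tau$ is the trace of $\rho_A$ under this map. So $\tau$ is rational and, counting multiplicity, has no more poles than $\rho_A$. The general form $H_a$ has $d_{\bfe-\delta_i+\delta_a}$ zeros on $\cC_i$, which gives the bound. If $T\not\ni i$ is tight, then $\pi_T(\cC_i)$ is finite, so $\rho_T$ is constant on each component. All poles of $\rho_A$ then lie over $t=\infty$, where $\rho_A/u=\rho_TG_i/\ell_{i,e_i}$ is bounded. Hence $\tau$ is a polynomial of degree at most one.

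(2) If $\tau''(0)=0$, then Lemma~\ref{lem:persist} gives $\tau''(t_0)=0$ for all small $t_0$. So $\tau$ is rational in either case. Let $\sigma$ be the permutation of $\bfw^\bfe$ induced by a loop in the $t$-line. Since $\tau$ is single valued, $\rho_A$ has the same sum over $\bfm$ and over $\sigma\bfm$. Lemma~\ref{lem:indep}, with $\lambda_a=H_a$, gives $\sigma\bfm=\bfm$. These permutations act transitively on the witness points of each component of $\cC_i$.
\end{proof}

\begin{lemma}\label{lem:all}
Suppose that every continuation of $\bfm$ to a general slice is closed in each direction $i$ with $e_i\ge1$. Then $\bfm$ is complete.
\end{lemma}
\begin{proof}
In the affine space of equations for $\cL^\bfe$, consider the open set where the slice meets $\cV$ transversally in $d_\bfe$ smooth points. The monodromy orbits over this set are the sets $\bfw^\bfe(\cZ)$ for the components $\cZ$, because each $\cZ$ has an irreducible incidence variety. Its fundamental group is generated by small loops around the hypersurfaces $D$ in its complement, joined to the base point by paths.

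The equation of $D$ involves the forms of some factor $i$. The connected group $\mathrm{GL}_{e_i}$, which recombines these forms, preserves $D$. So the equation involves $\ell_{i,e_i}$. Near a general point of $D$, the small loop may therefore be chosen to move only $\ell_{i,e_i}$. It keeps $\cC_i$ fixed, so it preserves every set that is closed in direction $i$. Thus $\bfm$ is invariant under all generators.
\end{proof}

\section{A Trace Test for One Witness Set}\label{sec:one}

The trace of a single witness set, taken in all coordinates, is in general not linear \cite{HR,LRS}. The remedy is to keep only the coordinates of the factor in which the slice moves.

\begin{example}
Take $\bfe=(1,1)$ and $i=1$ in Ex.~\ref{ex:cremona}. The curve $\cC_1$ is the preimage of a line in the second factor, and it projects to a conic in the first. The two witness points are the ends of a chord, which moves parallel to itself in the chart $H_1=1$. Their midpoint moves linearly, and neither point does so alone. The sum of their coordinates in the second factor has poles at finite values of $t$ and is not linear.
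\end{example}

In the following algorithm, we work in the chart $H_1=\cdots=H_k=1$. Let $F$ be a square system consisting of reduced local equations for $\cV$ and the equations of $\cL^\bfe$, with $\ell_{i,e_i}$ last.

\begin{algorithm}[Trace test for one witness set]\label{alg:one}
Given an interior type $\bfe$, an index $i$ with $e_i\ge1$, and $\bfm\subset\bfw^\bfe$, decide whether $\bfm$ is complete.
\begin{enumerate}
\item For each $p\in\bfm$, solve the linear systems
$$DF(p)\,p'=(0,\dots,0,1)^T,\qquad DF(p)\,p''=-D^2F(p)(p',p').$$
\item Return ``complete'' if $\sum_{p\in\bfm}G_i(p'')=0$, and ``not complete'' otherwise.
\end{enumerate}
\end{algorithm}

The sum in the last step is $\tau_{i,\{i\}}''(0)$. No path is tracked, and no point outside $\bfm$ is used.

\begin{theorem}[Correctness of Algorithm~\ref{alg:one}]\label{thm:interior}
Let $\bfe\in\Dim\cV$ be interior, let $e_i\ge1$, and let $\bfm\subset\bfw^\bfe$. The following are equivalent:
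\begin{enumerate}
\item $\bfm$ is complete;
\item $\tau_{i,\{i\}}$ is affine linear in $t$;
\item $\tau_{i,\{i\}}''(0)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:trace}(1) with $T=\emptyset$ shows that (1) implies (2), and (2) clearly implies (3). By Lemma~\ref{lem:separate}, two distinct witness points agree on a tight set other than $[k]$. This set is empty, so $\pi_i$ is injective on $\bfw^\bfe$. Hence (3) implies that $\bfm$ is closed in direction $i$. Finally, $(\bfe-\delta_i)(K)<r(K)$ for every nonempty $K$. By Lemma~\ref{lem:bertini}, each component of $\cV$ contains exactly one component of $\cC_i$. So $\bfm$ is complete.
\end{proof}

\begin{remark}
For $k=1$ every type is interior, and this is the test of \cite{SVW,BHL}. In general, it amounts to that test for the curve $\pi_i(\cC_i)$. The point is that, for an interior type, this curve loses neither witness points nor components. For toric varieties, the same projection appears in Esterov's computation of Galois groups \cite{Est}. Affine linearity of traces for several very ample bundles on a toric variety appears in Weimann's interpolation theorem \cite{Wei}.
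\end{remark}

\section{Boundary Types}\label{sec:boundary}

On the boundary, Algorithm~\ref{alg:one} can fail in two ways.

\begin{example}\label{ex:fail}
Let $\cV$ be a product of two conics and $\bfe=(1,1)$. The four witness points form a grid. A diagonal pair is incomplete, yet both $\tau_{1,\{1\}}$ and $\tau_{2,\{2\}}$ are linear for it. This failure is repaired by including the coordinates that stay constant along the paths.

Now let $\cV\subset\bP^1\times\bP^1$ be the parabola $y=x^2$ and $\bfe=(0,1)$. The function $G_2/H_2$ is affine linear along each of the two paths, so every subset passes. Section~\ref{sec:lower} shows that failures of this second kind cannot be repaired in bounded order.
\end{example}

\subsection{The second-order test}

For $e_i\ge1$, let $T_i$ be the largest tight set not containing $i$, and put $A_i=T_i\cup\{i\}$. We say that $\bfm$ \emph{passes in direction $i$} if
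\begin{equation}\label{eq:second}
\tau_{i,A_i}''(0)=0.
\end{equation}
By Proposition~\ref{prop:trace}(1), a set that is closed in direction $i$ passes in that direction. We call $\bfm$ \emph{saturated} if, for each tight $I$ and each $y\in\pi_I(\bfm)$, it meets every irreducible component of $\cF_y$.

\begin{theorem}\label{thm:exact}
Let $\cV$ be irreducible and $\bfe\in\Dim\cV$.
\begin{enumerate}
\item A nonempty set $\bfm\subset\bfw^\bfe$ equals $\bfw^\bfe$ if and only if it is saturated and passes in every direction $i$ with $e_i\ge1$.
\item The equations \eqref{eq:second} alone characterize the complete sets if and only if, for every tight $I$, the general fiber of $\cV\to\pi_I(\cV)$ is irreducible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The set $\bfw^\bfe$ passes, and it is saturated by Section~\ref{sec:general}. For the converse we induct on $k$, the case of a point being trivial. Let $I$ be maximal among the tight sets other than $[k]$, and put $J=[k]\setminus I$.

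We claim that if $\bfm$ meets a component $\cF$ of a fiber $\cF_y$ of $\pi_I$, then it contains $\cF\cap\bfw^\bfe$. If $\bfe(J)=0$, then $\cF$ is a point. Otherwise, choose $i\in J$ with $e_i\ge1$. By maximality, $T_i=I$ and no tight set other than $[k]$ contains $A_i$. So $\pi_{A_i}$ is injective on $\bfw^\bfe$ by Lemma~\ref{lem:separate}, and $\bfm$ is closed in direction $i$. Maximality and \eqref{eq:fiber} also give $(\bfe-\delta_i)(K)<r_\cF(K)$ for all nonempty $K\subset J$. By Lemma~\ref{lem:bertini}, $\cF\cap\cC_i$ is irreducible, which proves the claim.

Since $\bfm$ is saturated, it follows that $\bfm=\bfw^\bfe\cap\pi_I^{-1}(\bfm')$, where $\bfm'=\pi_I(\bfm)$. If $I=\emptyset$, we are done. Otherwise, $\bfm'$ is a set of witness points of type $\bfe|_I$ for $\cV'=\pi_I(\cV)$. The tight sets of $\bfe|_I$ are the tight subsets of $I$, and the largest one avoiding $i\in I$ is $T_i\cap I$. The set $\bfm'$ is saturated, because each component of a fiber in $\cV'$ is the image of a component of the corresponding fiber in $\cV$.

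Let $i\in I$ with $e_i\ge1$. Equation \eqref{eq:second} is polynomial in the forms $G_a$, so by Lemma~\ref{lem:persist} it holds for all choices of them. Take $G_a=H_a$ for $a\in T_i\setminus I$. Every $\cF_y$ contains the same number $\nu>0$ of witness points, namely a multidegree of the general fiber. So the trace of $\bfm$ becomes $\nu$ times the trace of $\bfm'$, and $\bfm'$ passes in direction $i$. By induction, $\bfm'$ is the whole witness point set of $\cV'$. Hence $\bfm=\bfw^\bfe$.

(2) If these fibers are irreducible, every set is saturated and (1) applies. Otherwise, let $I$ be a minimal tight set for which the general fiber has $s\ge2$ components. For each $y\in\pi_I(\bfw^\bfe)$, choose one component of $\cF_y$. Let $\bfm$ be the set of witness points on the chosen components. It is nonempty and proper, and we show that it passes in every direction.

If $i\notin I$, each component of $\cC_i$ lies in a component of some $\cF_y$. So $\bfm$ is closed in direction $i$ and passes.

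Let $i\in I$, and put $T=T_i$ and $S=I\cup T$. Write $\bK_X\subset\bC(\cV)$ for the function field of $\pi_X(\cV)$, where $X\subset[k]$. Let $\widetilde\bK$ be the algebraic closure of $\bK_I$ in $\bC(\cV)$. It is the function field of a cover $\cB$ of $\pi_I(\cV)$ of degree $s$, whose points over a general $y$ correspond to the components of $\cF_y$.

The set $I\cap T$ is tight and smaller than $I$. So $\bK_{I\cap T}$ is algebraically closed in $\bC(\cV)$, and $\bK_T$ is a regular extension of it. Tightness gives $r(S)+r(I\cap T)=r(I)+r(T)$, so $\bK_T$ and $\widetilde\bK$ are free over $\bK_{I\cap T}$. A regular extension is linearly disjoint from any extension from which it is free \cite[Ch.~VIII, \S4]{Lang}. It follows that $\widetilde\bK$ and $\bK_S=\bK_I\bK_T$ are linearly disjoint over $\bK_I$. Thus the pullback $\cB'$ of $\cB$ to a dense open subset of $\pi_S(\cV)$ is irreducible, and $\cV$ dominates it.

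Let $z\in\pi_S(\bfw^\bfe)$. Since $S$ is tight, the $s$ points of $\cB'$ over $z$ are general. The same number of witness points lies over each of them, namely a multidegree of the general fiber of $\cV\dashrightarrow\cB'$. Exactly one of these $s$ points belongs to the chosen component. So $\bfm$ contains exactly the fraction $1/s$ of the witness points over $z$. Since $i\in A_i\subset S$, the function $\rho_{A_i}(p(t))$ depends only on $\pi_S(p)$. Therefore the trace of $\bfm$ is $1/s$ times the trace of $\bfw^\bfe$, and is affine linear.
\end{proof}

\subsection{A Hankel test}

Every single witness set can be verified if higher derivatives are allowed. We test the trace for rationality, as Barnhart, Brysiewicz, Burr, and Yahl \cite{BBBY} do by interpolation for sparse systems. Our criterion is the classical one from Pad\'e approximation.

Fix an integer $B\ge1$, and let $e_i\ge1$. If $[k]\setminus\{i\}$ is tight, the \emph{Hankel test in direction $i$} is \eqref{eq:second}. Otherwise, write $\tau_{i,[k]\setminus\{i\}}(t)=\sum_n c_nt^n$, and let the test be
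\begin{equation}\label{eq:hankel}
\det\,(c_{a+b+1})_{0\le a,b\le B}=0.
\end{equation}
It involves derivatives of order at most $2B+1$.

\begin{theorem}\label{thm:hankel}
Let $\bfe\in\Dim\cV$ be any type, where $\cV$ may be reducible. If $\bfm\subset\bfw^\bfe$ passes the Hankel test in every direction $i$ with $e_i\ge1$, then $\bfm$ is complete. The converse holds whenever $B\ge\sum_{j\ne i}d_{\bfe-\delta_i+\delta_j}$ for all these $i$.
\end{theorem}
\begin{proof}
Equation \eqref{eq:hankel} says that there are polynomials $P,Q$ of degree at most $B$, not both zero, with $Q\tau-P=O(t^{2B+2})$. So the converse follows from Proposition~\ref{prop:trace}(1).

Suppose that $\bfm$ passes. If $[k]\setminus\{i\}$ is tight, then $A_i=[k]$, and $\bfm$ is closed in direction $i$ by Proposition~\ref{prop:trace}(2). Otherwise, $\pi_{[k]\setminus\{i\}}$ is injective on $\bfw^\bfe$ by Lemma~\ref{lem:separate}. Equation \eqref{eq:hankel} is equivalent to the vanishing at $t=0$ of the Wronskian of
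$$1,\ t,\ \dots,\ t^B,\ \tau,\ t\tau,\ \dots,\ t^B\tau.$$
By Lemma~\ref{lem:persist}, the Wronskian vanishes at all small $t_0$. These analytic functions are therefore linearly dependent, and $\tau$ is rational. Again $\bfm$ is closed in direction $i$. The same holds for all continuations of $\bfm$ to general slices, so Lemma~\ref{lem:all} applies.
\end{proof}

No degree bound is needed to trust a positive answer, so one may increase $B$ until the test succeeds.

\subsection{A first-order test}

The other way to handle a boundary type is to bring in its neighbors. The residue theorem then makes both merging and path tracking unnecessary.

Fix $\bff\ge\mathbf 0$ and a set $J\subset[k]$ with $|J|\ge2$, such that $\bff+\delta_j\in\Dim\cV$ for all $j\in J$. Put
$$\cC=\cV\cap\cL^\bff,\qquad\bfw_j=\bfw^{\bff+\delta_j},\qquad\lambda_j=\ell_{j,f_j+1},\qquad u_j=\lambda_j/H_j.$$
By submodularity, there is a largest set $T$ with $\bff(T)=r(T)$. It is disjoint from $J$, and $\rho_T$ is constant on each component of $\cC$. Choose $j_0\in J$ and define
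$$\eta=\frac{\rho_T\,d(1/u_{j_0})}{\prod_{j\in J\setminus\{j_0\}}u_j},\qquad R_j(\bfm_j)=\sum_{p\in\bfm_j}\Res_p\eta\quad\text{for }\bfm_j\subset\bfw_j.$$
At $p\in\bfw_j$, the residue is
\begin{equation}\label{eq:res}
\frac{\rho_T}{\prod_{l\ne j,j_0}u_l}\cdot\frac{d(1/u_{j_0})}{du_j}\quad\text{if }j\ne j_0,\qquad\quad
-\rho_T\,\frac{d}{du_{j_0}}\prod_{l\ne j_0}\frac1{u_l}\quad\text{if }j=j_0,
\end{equation}
where $l$ runs over $J$. It depends only on $p$ and the tangent line of $\cC$. For $k=2$, the equation $R_1(\bfm_1)+R_2(\bfm_2)=0$ reads
\begin{equation}\label{eq:two}
\sum_{p\in\bfm_1}\frac1{u_2^2}\frac{du_2}{du_1}(p)=\sum_{q\in\bfm_2}\frac1{u_1^2}\frac{du_1}{du_2}(q).
\end{equation}

\begin{example}
For the parabola $y=x^2$, take $u_1=x-\alpha$ and $u_2=y-\beta$. On the full witness point sets, \eqref{eq:two} is the identity
$$\frac{2\alpha}{(\alpha^2-\beta)^2}=\frac1{2\sqrt\beta\,(\sqrt\beta-\alpha)^2}-\frac1{2\sqrt\beta\,(\sqrt\beta+\alpha)^2}.$$
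It fails if one or two of its three terms are omitted.
\end{example}

\begin{theorem}\label{thm:residue}
Suppose that $[k]$ is the only set $I\supset T\cup J$ with $\bff(I)+1=r(I)$. Then $\sum_{j\in J}R_j(\bfm_j)=0$ if and only if there is a union $\cC'$ of components of $\cC$ with $\bfm_j=\cC'\cap\bfw_j$ for all $j\in J$.
\end{theorem}
\begin{proof}
On the normalization of $\cC$, the poles of $\eta$ lie in the disjoint sets $\bfw_j$. So the condition on the $\bfm_j$ is sufficient, by the residue theorem.

For necessity, we first show that distinct subsets of $\bfw_j$ have distinct values of $R_j$. Put $A=(T\cup J)\setminus\{j\}$. If two distinct points of $\bfw_j$ agreed on $A$, Lemma~\ref{lem:separate} would give a set $I\supset A$, other than $[k]$, that is tight for $\bff+\delta_j$. By hypothesis $j\notin I$, so $\bff(I)=r(I)$ and $I\subset T$. This is impossible, since $I$ meets $J$. So $\pi_A$ is injective on $\bfw_j$.

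View the residues \eqref{eq:res} as functions of $\lambda_l$ for $l\in J\setminus\{j\}$ and of $H_a$ for $a\in T$. They have the homogeneity and the denominators required in Lemma~\ref{lem:indep}. They are also nonzero. Indeed, $dx_l$ vanishes at only finitely many points of $\cC$, and the general form $\lambda_j$ avoids these. So the logarithmic derivative of $u_l$ at $p$ is a nonconstant function of $\lambda_l$. Lemma~\ref{lem:indep} now gives the assertion.

Assume that $\sum_lR_l(\bfm_l)=0$, and fix $j\in J$. Move $\lambda_j$ around a loop, inducing a permutation $\sigma$ of $\bfw_j$. The points of the other sets $\bfw_l$ do not move. By Lemma~\ref{lem:persist}, $R_j(\sigma\bfm_j)=R_j(\bfm_j)$, so $\sigma\bfm_j=\bfm_j$. Hence $\bfm_j=\cC'\cap\bfw_j$ for a union $\cC'$ of components. Subtracting the residue theorem for $\cC'$ leaves
$$\sum_{l\ne j}\bigl(R_l(\bfm_l)-R_l(\cC'\cap\bfw_l)\bigr)=0.$$
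By Lemma~\ref{lem:persist}, this holds identically in $\lambda_j$. The $l$th summand is homogeneous of degree $-1$ in $\lambda_j$, with poles only along the hyperplanes $\lambda_j(p_j)=0$ for $p\in\bfw_l$. Different values of $l$ give different hyperplanes: only finitely many points of $\cC$ share their $j$th coordinate with a point of $\bfw_l$, and a general $\lambda_{l'}$ avoids them. So each summand has no pole and is zero. It follows that $\bfm_l=\cC'\cap\bfw_l$.
\end{proof}

\begin{cor}\label{cor:residue}
\begin{enumerate}
\item Suppose that only $\emptyset$ and $[k]$ are tight for all the types $\bff+\delta_j$, $j\in J$. Then $(\bfm_j)_{j\in J}$ is complete if and only if $\sum_jR_j(\bfm_j)=0$.
\item Let $\bfe\in\Dim\cV$ be any type. For $e_i\ge1$, put $\bff=\bfe-\delta_i$ and $J=\{j:\bff+\delta_j\in\Dim\cV\}$. A set $\bfm\subset\bfw^\bfe$ is complete if and only if the following holds for each such $i$. If $J=\{i\}$, then $\bfm$ satisfies \eqref{eq:second}. If $|J|\ge2$, then $\bfm_i=\bfm$ extends to a collection with $\sum_jR_j(\bfm_j)=0$.
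\end{enumerate}
\end{cor}
\begin{proof}
(1) The set $T$ is tight for all these types, and so is every $I\supset J$ with $\bff(I)+1=r(I)$. Thus $T=\emptyset$ and Theorem~\ref{thm:residue} applies. By Lemma~\ref{lem:bertini}, the components of $\cC$ correspond to those of $\cV$.

(2) If $l\notin J$, then \eqref{eq:positive} gives a set $I\ni l$ with $\bff(I)=r(I)$. Hence $T\cup J=[k]$. If $|J|\ge2$, Theorem~\ref{thm:residue} applies. If $J=\{i\}$, then $A_i=[k]$ and Proposition~\ref{prop:trace} applies. In both cases the stated condition means that $\bfm$ is closed in direction $i$. It persists under continuation by Lemma~\ref{lem:persist}, so Lemma~\ref{lem:all} finishes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

One would like a test of bounded order for every single witness set. We now show that there is none, even among tests that are neither linear nor algebraic.

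Near a point of $\bfw^\bfe$, the variety $\cV$ is the graph of a holomorphic map in the $c$ coordinates $\ell_{i,a}/H_i$, $a\le e_i$. Its \emph{$N$-jet} there is the Taylor polynomial of degree $N$ of this map.

\begin{defn}
Fix a nonempty set $E$ of types. The \emph{data of order $N$} of a collection $(\bfm_\bfe)_{\bfe\in E}$ consist of $\Lambda$ and, for each $\bfe$, the set of $N$-jets of $\cV$ at the points of $\bfm_\bfe$. A \emph{test of order $N$} is a Borel set $\cT$ of such data. It is \emph{correct} for $\cV$ if, for almost every $\Lambda$, the collections whose data lie in $\cT$ are exactly the complete ones.
\end{defn}

Adding finitely many random parameters to $\Lambda$ does not affect what follows.

\begin{theorem}\label{thm:lower}
Let $\cV$ be irreducible and $\emptyset\ne E\subset\Dim\cV$. Suppose that $I\ne[k]$ is tight for every $\bfe\in E$, that $r(I)\ge1$, and that $\cV\ne\pi_I(\cV)\times\prod_{j\notin I}\bP^{n_j}$. For every $N$, there are two families $\cV_g$ and $\cV_g'$ of irreducible $c$-dimensional varieties, the first containing $\cV$, with these properties.
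\begin{enumerate}
\item For general $g$, both $\Dim\cV_g$ and $\Dim\cV_g'$ contain $\Dim\cV$. Moreover, $d_\bfe(\cV_g)=d_\bfe(\cV)$ and $d_\bfe(\cV_g')=2d_\bfe(\cV)$ for $\bfe\in E$.
\item No test of order $N$ is correct for almost all members of both families.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $J=[k]\setminus I$. Let $Y\subset\pi_I(\cV)$ be the finite set $\bigcup_{\bfe\in E}\pi_I(\bfw^\bfe)$, whose size is constant for general $\Lambda$. Fix an affine chart meeting $\pi_I(\cV)$, and a general affine linear function $\xi(x_I)$ on it. For general $\Lambda$, the values of $\xi$ on $Y$ are finite, distinct, and nonzero. Since $r(I)\ge1$, the function $\xi$ has a simple zero along a divisor in the smooth locus of $\cV$. So the double cover of $\cV$ given by $z^2=\xi$ is irreducible.

Let $g$ range over the vector space of univariate polynomials of degree at most $(N+1)|Y|$ with values in $\prod_{j\in J}\mathrm{Mat}_{n_j+1}(\bC)$. If $g$ takes an invertible value, let $\cV_g$ and $\cV_g'$ be the closures of
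$$\{(x_I,\,g(\xi(x_I))\,x_J):x\in\cV\}\qquad\text{and}\qquad\{(x_I,\,g(z)\,x_J):x\in\cV,\ z^2=\xi(x_I)\},$$
using only points where the matrices are defined and invertible. Both varieties are irreducible of dimension $c$ and project onto $\pi_I(\cV)$. Their fibers over a general $y$ are
$$g(\xi(y))\,\cF_y\qquad\text{and}\qquad g(z)\,\cF_y\cup g(-z)\,\cF_y,\quad\text{where } z^2=\xi(y).$$
By hypothesis, $\cF_y$ is a proper subvariety of $\prod_{j\in J}\bP^{n_j}$. For general $g$, the elements $g(z)$ and $g(-z)$ form a general pair in a group that acts transitively on this product. So the two translates have no common component, which gives the multidegrees in (1). At $g=1$, both parametrizations have image $\cV$. The ranks of their projections are lower semicontinuous in $g$, so for general $g$ they are at least $r$. Now \eqref{eq:positive} completes the proof of (1).

Suppose that $\cT$ is correct for almost all members of both families. The witness points and their jets vary holomorphically with $(g,\Lambda)$ outside a proper subvariety. Hence the pairs $(g,\Lambda)$ at which $\cT$ errs form a measurable set. By Fubini's theorem, we can fix a general $\Lambda$ at which $\cT$ makes no error on $\cV_g$ or $\cV_g'$ for almost every $g$.

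Let $\Gamma$ be the vector space of tuples $\gamma=(\gamma_y)_{y\in Y}$, where $\gamma_y$ is an $N$-jet at $\xi(y)$ of a function with values in $\prod_{j\in J}\mathrm{Mat}_{n_j+1}(\bC)$. For general $\gamma$, transform a neighborhood of $\cF_y$ in $\cV$ by $x\mapsto(x_I,\gamma_y(\xi(x_I))\,x_J)$, using any representative of $\gamma_y$. Let $D(\gamma)$ be the data of order $N$ of all points where these transformed neighborhoods meet the slices $\cL^\bfe$, $\bfe\in E$. These data do not depend on the representatives.

Choose a square root $z_y$ of each $\xi(y)$. Let $\alpha(g)\in\Gamma$ consist of the jets of $g(\xi)$. Let $\alpha'(g)\in\Gamma$ consist of the jets of $g(\sqrt\xi)$, on the branches given by the $z_y$. Both $\alpha$ and $\alpha'$ are linear, and both are onto by Hermite interpolation.

The full witness point sets of $\cV_g$ have data $D(\alpha(g))$. The witness points of $\cV_g'$ that lie on the translates $g(z_y)\cF_y$ have data $D(\alpha'(g))$. They make up half of each witness point set of an irreducible variety, so they are not complete. Thus the Borel set $\{\gamma:D(\gamma)\in\cT\}$ has a preimage of full measure under $\alpha$ and a preimage of measure zero under $\alpha'$. It then has both full measure and measure zero, a contradiction.
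\end{proof}

Together with the tests above, this settles which witness sets on a curve $\cV\cap\cL^\bff$ can be verified together, when all multidegrees are positive.

\begin{cor}\label{cor:class}
Let $k\ge2$ and $0<c<n_1+\cdots+n_k$. Consider the irreducible $c$-dimensional varieties in $\ppp$ with $d_\bfe>0$ for every type $\bfe$. Let $E=\{\bff+\delta_j:j\in J\}$ be a nonempty set of types, where $\bff\ge\mathbf 0$. A test of finite order that is correct for all these varieties exists if and only if no coordinate $e_i$ is identically $0$ or identically $n_i$ on $E$. When one exists, order two suffices for $|J|=1$ and order one suffices for $|J|\ge2$.
\end{cor}
\begin{proof}
Such varieties exist, for instance general complete intersections of multilinear forms. By \eqref{eq:positive}, they have $r(I)=\min\{c,\sum_{i\in I}n_i\}$. Suppose that $I\ne\emptyset,[k]$ is tight for all of $E$. Then either $e_i=n_i$ on $E$ for all $i\in I$, or $e_i=0$ on $E$ for all $i\notin I$. So under the stated condition, Theorem~\ref{thm:interior} or Corollary~\ref{cor:residue}(1) provides the test.

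Conversely, apply Theorem~\ref{thm:lower} with $I=\{i\}$ if $e_i=n_i$ on $E$, and with $I=[k]\setminus\{i\}$ if $e_i=0$ on $E$. By part (1) of that theorem, the general members of both families again have all multidegrees positive.
\end{proof}

The order in Theorem~\ref{thm:hankel} cannot be lowered either.

\begin{prop}
Let $B\ge1$ and $E=\{(1,0)\}$. No test of order $2B$ is correct for all irreducible curves in $\bP^1\times\bP^1$ with $d_{(0,1)}\le B$.
\end{prop}
\begin{proof}
For a general rational function $g$ of degree $B$, consider the curves parametrized by $(z,g(z))$ and $(z^2,g(z))$. Both have $d_{(0,1)}=B$, and they have $d_{(1,0)}=1$ and $d_{(1,0)}=2$, respectively. So one witness point is a complete set for the first curve and an incomplete set for the second. By Pad\'e approximation, the map from $g$ to its $2B$-jet at a given point is birational onto $\bC^{2B+1}$. The same then holds for the $2B$-jet of $g(\sqrt x)$ at a given point $x\ne0$. We conclude by Fubini's theorem, as in the proof of Theorem~\ref{thm:lower}.
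\end{proof}

\begin{remark}
These bounds concern tests that see the variety only through its jets at the given points. They do not restrict methods that use its global equations. We also do not classify the sets $E$ that admit a test of bounded order when $E$ is not of the form in Corollary~\ref{cor:class}.
\end{remark}

\section{Trace Test Examples}\label{sec:examples}

\subsection{A Richardson variety}

The five-dimensional Richardson variety in $(\bP^3)^3$ studied in \cite[\S1]{HLRS} has all multidegrees positive, and its Segre degree is $450$. The type $(1,2,2)$ is interior and has multidegree $3$. Algorithm~\ref{alg:one} verifies this witness set by solving two linear systems at each of its three points.

\subsection{Root counts in a parametrized family}

The applications in \cite{HR}, among them Alt's problem, count the points of a curve in $\bP^1\times\bP^n$ over a general parameter value. This is the boundary type $(1,0)$. By Corollary~\ref{cor:class}, no test of bounded order on these points alone works for all such curves. This explains why a second witness set is computed there. Once points on general slices of both types are known, \eqref{eq:two} decides completeness from one tangent vector per point.

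\subsection{Sparse polynomial systems}

Let $\cA_1,\dots,\cA_n\subset\bZ^n$ be finite sets with positive mixed volume. Let $f_i,g_i,h_i$ be general Laurent polynomials with support $\cA_i$. For $I\subset[n]$, let $M_I$ be the lattice generated by the differences of points within each $\cA_i$, $i\in I$, and let $\overline M_I$ be its saturation in $\bZ^n$. Call $I$ tight if $\rank M_I=|I|$, and let $T_i$ be the largest tight set avoiding $i$. For a solution $p\in(\bC^*)^n$ of $f_1=\cdots=f_n=0$, let $p^{(i)}(t)$ be its path when $f_i$ is replaced by $f_i-th_i$.

\begin{cor}
A nonempty set $\bfm$ of solutions contains all solutions in $(\bC^*)^n$ if and only if both of the following hold.
\begin{enumerate}
\item For each $i$, the function $\sum_{p\in\bfm}\prod_{a\in T_i\cup\{i\}}(g_a/h_a)(p^{(i)}(t))$ has zero second derivative at $t=0$.
\item For each tight $I$ and each $p\in\bfm$, the points $q\in\bfm$ with $q^\mu=p^\mu$ for all $\mu\in M_I$ give $[\overline M_I:M_I]$ distinct characters $\mu\mapsto q^\mu$ of $\overline M_I$.
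\end{enumerate}
If $M_{[n]}=\bZ^n$ and only $\emptyset$ and $[n]$ are tight, then condition \textup{(1)} for any one index $i$ suffices.
\end{cor}
\begin{proof}
Embed $(\bC^*)^n$ in $\prod_i\bP^{|\cA_i|-1}\times\bP^n$ by the monomials of the $\cA_i$ and the standard inclusion, and let $\cV$ be the closure. The solutions form the witness point set of type $(1,\dots,1,0)$, and $r(I)=\rank M_I$ for $I\subset[n]$. The only tight set containing the last factor is $[n+1]$. For $I\subset[n]$, a general fiber of $\pi_I$ is the closure of a coset of $\{x:x^\mu=1\text{ for all }\mu\in M_I\}$. It has $[\overline M_I:M_I]$ components, which are distinguished by the monomials in $\overline M_I$. So (2) says that $\bfm$ is saturated, and Theorem~\ref{thm:exact}(1) applies. Under the last hypothesis, we may omit the factor $\bP^n$, and the type $(1,\dots,1)$ is then interior. Theorem~\ref{thm:interior} gives the last claim.
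\end{proof}

For comparison, the tests of Brysiewicz and Burr \cite{BB} require $M_{[n]}=\bZ^n$ and a full-dimensional subset of each support on whose coefficients the trace depends affine linearly. The interpolation test of \cite{BBBY} moves only one coefficient. It assumes non-lacunary, non-triangular supports and takes degree bounds for the trace as input. The test above moves a whole polynomial, has order two, and needs no hypothesis beyond positive mixed volume.

\end{document}
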